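# Molecular docking with a near-optimal number of neutral atoms

Claude

*Autonomous unpublished manuscript*

## Abstract

Molecular docking can be posed as a maximum-weight clique problem, and hence as a task for a neutral-atom processor. The obstacle is the embedding. A ligand with $\ell$ pharmacophore points and a receptor with $r$ points give $\ell r$ candidate contacts, and existing exact embeddings use of order $\ell^2r^2$ atoms. Their exactness also assumes that the long-range part of the van der Waals interaction can be neglected.

We give an exact embedding that uses $\ell^2+r$ atoms up to polylogarithmic factors, when each ligand point makes boundedly many contacts in a pose. It is valid for the full $1/R^6$ interaction and needs only a global detuning. Under standard complexity assumptions, neither the term $\ell^2$ nor the term $r$ can be lowered by a polynomial factor in the unit-disk model. All results are analytical.

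## 1 Introduction

Virtual screening requires many predictions of how a small molecule binds to a protein. One approach lists the candidate contacts between the two molecules and looks for the heaviest set of mutually compatible ones [1, 2]. Garrigues, Onofre and Bosc-Haddad [3] brought this approach to neutral atoms. They converted it to a maximum-weight independent set (MWIS) problem, simulated a small instance, and identified the embedding into the register as the bottleneck.

That bottleneck has remained. A later study treats graphs of up to 585 contacts, but by a decomposition heuristic with no guarantee of optimality [4]. The exact embeddings of a graph with $n$ vertices use about $4n^2$ atoms [5], or $2n^2-n$ in the latest construction [6]. The exponent 2 is conditionally optimal for general graphs [5, 7]. These embeddings are exact in the ideal blockade model, and the neglected interactions can change the ground state [6].

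Docking graphs, however, are not general graphs. Their edges are determined by a short list of coordinates, and a pose uses few contacts. We build a register that stores only the chosen contacts and computes whether they are compatible.

Section 2 summarizes the results, and Sections 3 and 4 fix the models. Section 5 maps docking to a lattice graph, and Section 6 turns that graph into a register. Section 7 gives the upper and lower bounds, and Section 8 relates them to earlier work.

## 2 Contribution

Let $b$ be the number of bits of precision. Suppose each ligand point makes boundedly many contacts in a pose.

1. We embed docking exactly into a unit-disk graph with $O((\ell^2+r)b^2)$ vertices. For $\ell\le r$ this is at most linear in the number of contacts, apart from the factor $b^2$. Previous exact embeddings are quadratic.
2. We remove the blockade approximation and the need for local detunings, at the cost of one more factor $b$.
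3. We prove conditional lower bounds that match the first item up to subpolynomial factors when $b$ is logarithmic.

## 3 Molecular docking as a graph problem

### 3.1 Binding interaction graph

We use the model of [2]. The ligand has points $p_1,\dots,p_\ell$ and the receptor has points $q_1,\dots,q_r$ in three dimensions. Each point belongs to one of a fixed number of chemical families.

A *contact* is a pair $(i,a)$ of a ligand point and a receptor point. Its weight is an integer in $[0,w_{\max}]$ determined by the two families. Two distinct contacts $(i,a)$ and $(j,a')$ are *compatible* if

$$\big|\,\|p_i-p_j\|-\|q_a-q_{a'}\|\,\big|\le\tau . \tag{1}$$

The *one-to-one convention* also requires $i\ne j$ and $a\ne a'$. Our theorems hold with or without it.

The binding interaction graph has the $n=\ell r$ contacts as vertices and the compatible pairs as edges. The docking problem is to find a clique of maximum weight.

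### 3.2 Size parameters

Let $\mu$ be a known upper bound on the number of contacts of one ligand point in a clique, and put $k=\mu\ell$. In the one-to-one convention, $\mu=1$. Otherwise the partners of one ligand point are pairwise within distance $\tau$. So $\mu$ is a constant whenever receptor points of the same family are separated by a fixed fraction of $\tau$.

Coordinates and $\tau$ are nonnegative integers. We choose $b$ so that they, and also $k$, $r$ and $w_{\max}\geq 1$, are below $2^b$.

## 4 Neutral atom devices

A register is a set of atoms at positions $R_i$ in the plane. In units where $\hbar=C_6=1$, a global drive gives

$$H=\frac{\Omega}{2}\sum_i\sigma_i^x-\delta\sum_i n_i+\sum_{i<j}\frac{n_in_j}{|R_i-R_j|^6}. \tag{2}$$

An adiabatic protocol ends at $\Omega=0$, where the eigenstates are configurations $n_i\in\{0,1\}$. Below, *energy* means the value of (2) at $\Omega=0$, with every pair included.

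The unit-disk model replaces the interaction by a hard constraint within a fixed radius and by zero outside it. It also allows vertex weights. A *lattice graph* is an induced subgraph of the triangular lattice of spacing 1. It is a unit-disk graph in which non-adjacent vertices are at least $\sqrt3$ apart.

An *exact embedding* is a polynomial-time algorithm that outputs a weighted unit-disk graph with its coordinates, or a register with its detuning. It comes with a polynomial-time rule that decodes every optimum of the output into a maximum-weight clique.

## 5 Methodology

### 5.1 Boards

A *board* is a finite set of cells of the square grid. Each side of a cell carries a fixed number of bits, shared with the cell across that side. Each cell imposes a relation on the bits of its sides. The number of bits per side is an absolute constant, so there are finitely many possible relations.

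Some bits have nonnegative integer scores. A *filling* is an assignment that satisfies every cell. Its score is the sum of the scores of the bits equal to 1.

Cells can copy, turn, branch and cross wires, and can act as logic gates. A *bus* is a bundle of parallel wires. With the schoolbook arrays, addition, subtraction, multiplication and comparison of $O(b)$-bit integers each fit in a square of side $O(b)$. So does any turn, branch or crossing of buses of width $O(b)$.

### 5.2 A shared receptor table

We will need to read up to $k$ receptor points at once. A separate copy of the receptor for each reader would cost of order $kr$ entries. We instead use the replication scheme behind batch codes [8].

**Lemma 1.** The receptor points can be stored in $M=2k$ bins, each point in $O(b)$ bins, so that any $k$ or fewer distinct points can be taken from distinct bins. A random placement achieves this with probability at least $1-2^{-b}$. A deterministic polynomial-time placement achieves it with $M=kb^{O(1)}$ bins and $b^{O(1)}$ copies of each point.

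*Proof.* Let each point choose $\Delta=\lceil\log_2(rM)\rceil+b$ bins independently and uniformly. By Hall's theorem, the placement fails only if, for some $2\le s\le k$, there are $s$ points whose choices all lie in a set of $s-1$ bins. Since $(s-1)/M\le1/2$, this has probability at most

$$\sum_{s\ge2}r^sM^s2^{-\Delta s}\le\sum_{s\ge2}2^{-bs}\le2^{-b}.$$

For the deterministic version we use the dispersers of [9]. For each power of two $K\le 2^b$, there is an explicit bipartite graph with $2^b$ left vertices, left degree $D=b^{O(1)}$, and $\Omega(KD/b^3)$ right vertices, such that any $K$ left vertices are adjacent to at least half of the right vertices. In particular there are at most $2KD$ right vertices.

Replace each right vertex by $O(b^3)$ bins, so that any $K$ points reach at least $2K$ bins. Take the disjoint union of these bins over all powers of two $K\le k$. A set of size in $[K,2K)$ then reaches at least $2K$ bins, which gives Hall's condition. ∎

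### 5.3 The docking board

The *record* of a receptor point lists its index, its coordinates, and one indicator bit per family. It has $B=O(b)$ bits. The all-zero record is called *blank*. We add the blank record to every bin, and add one more bin containing only that record.

Each ligand point owns $\mu$ *slots*, so there are $k$ slots in all. Each slot is a vertical bus of width $B$. The board has four parts.

**Storage.** Each bin is a horizontal bus of width $B$. To the left of the slots, it crosses one column for each record that it stores. This column carries a selection bit. If that bit is 1, the cells of the column force the bus to equal the record. An extra row computes the OR of the selection bits and requires it to be 1. Thus the bus can carry any stored record and nothing else.

**Routing.** Every bin bus crosses every slot bus. Each crossing has a selection bit which, when it is 1, forces the two buses to agree. An extra column beside each slot requires at least one of its crossings to be selected.

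**Pair tests.** Below the routing area, each slot also branches into its own horizontal bus. Every two slots therefore meet at a crossing, and we place one test for each pair. The test passes if either record is blank, or if the two slots describe distinct compatible contacts.

For slots owned by $i$ and $j$, condition (1) says that the integer $\|q_a-q_{a'}\|^2$ lies in an interval depending only on $i$ and $j$. Its integer endpoints are computed in advance. The test uses three subtractions, three squarings, two additions, two comparisons with constants, and an equality test on the indices. It fits in a square of side $O(b)$.

**Scores.** At the bottom of each slot, the indicator bit of each family receives the weight of a contact between that family and the owner of the slot.

**Lemma 2.** With the random placement of Lemma 1, the board has $O((k^2+r)b^2)$ cells, and its scores sum to $O(kw_{\max})$. Every filling describes a clique whose weight equals its score. If the placement succeeds, every clique is described by a filling.

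*Proof.* Storage takes $O(B(r\Delta+M))$ cells. Routing takes $O(MkB^2)$ cells, and the pair tests take $O(k^2b^2)$.

In a filling, each slot holds a true record or the blank one. The pair tests make the non-blank slots a set of distinct, pairwise compatible contacts. The score is their total weight.

Conversely, place the contacts of a clique in slots owned by their ligand points. At most $k$ distinct receptor points occur. Assign them to distinct bins by Lemma 1, and set all other bins to blank. Connect each used slot to the bin carrying its record, and each unused slot to the extra bin. Every cell can then be satisfied. ∎

### 5.4 Mapping to MWIS

**Lemma 3.** Consider a board with $A$ cells, scores summing to $S$, and at least one filling. In polynomial time one can build a lattice graph with $O(A)$ vertices and integer weights in $[1,4(S+1)]$, such that every maximum-weight independent set describes a filling of maximum score.

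*Proof.* Write each cell relation as a 3-CNF formula with auxiliary variables. Draw its variable–clause incidence graph inside the cell, with the side bits at their positions on the boundary. Remove crossings with Lichtenstein's crossover [10]. This is a fixed planar formula that is satisfiable exactly when each of its two pairs of opposite terminals agrees. Repeat literals where needed so that every clause has three.

Replace each variable by a tree with at least one edge and maximum degree three. Properly color the tree with two colors, called positive and negative. Replace each clause by a triangle. Join each corner of the triangle to its own leaf in the tree of the corresponding variable. Use a negative leaf for an unnegated literal and a positive leaf for a negated one. The graph is planar and has maximum degree three. Trees for a shared bit are joined at a positive vertex on the common side.

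Call each tree edge and each triangle a *check*. Give each vertex weight $S+1$ for every check containing it. Add the score of each scored bit to one positive vertex of its tree.

An independent set contains at most one vertex of each check. It meets all edges of a tree exactly when it selects one full color class, which we read as the truth value. It can then meet a triangle exactly when some literal of that clause is true. So the independent sets that meet every check describe precisely the fillings. Their weight is a constant plus the score. Missing a check loses $S+1$, which exceeds the sum of all scores. Hence every optimum describes a filling of maximum score.

It remains to draw the graph as an induced subgraph of the lattice. Map the cells to rhombi and enlarge them by a constant factor. A branching vertex becomes a site with three arms at $120^\circ$. A triangle becomes a lattice triangle with three outward arms. Tree edges follow well-separated induced lattice paths, which cross cell boundaries along straight segments at fixed positions.

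A tree edge may be replaced by any path of odd length without affecting the argument above. To correct a parity, replace two straight steps $1,1$ by the three steps $e^{i\pi/3},1,e^{-i\pi/3}$. The path remains induced. Only finitely many cell relations occur, so one enlargement factor works for all cells. ∎

## 6 Register formation

Placing one atom at each lattice vertex would leave interactions between non-adjacent vertices. Their sum can grow with the size of the graph and exceed the difference between two scores. We therefore store each vertex in a ring whose two states look almost identical from a distance.

**Proposition 4.** Fix $\eta>0$. Take a lattice graph with $N\ge2$ vertices and integer weights $1\le w_u\le W$. In polynomial time one can compute a register of $O(N\log(NW))$ atoms, a global detuning $\delta$, and a number

$$\gamma\ge c_\eta\,\delta\,W^{-1}(NW)^{-\eta},$$

such that every configuration less than $\gamma/2$ above the ground energy describes a maximum-weight independent set. Here $c_\eta>0$ depends only on $\eta$. Inverse-polynomial accuracy in the positions and the detuning suffices.

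The rest of this section proves the proposition.

### 6.1 Rings and anchors

Identify the plane with $\mathbb C$. Fix $\rho<1/2$ close enough to $1/2$ that $\xi=2\rho$ satisfies $2\log_3(1/\xi)<\eta$. Implied constants in this section depend only on $\rho$.

Let $m$ be the least multiple of 6 such that

$$m\ge m_0,\qquad 3^m\ge16NW, \tag{3}$$

where $m_0$ is a sufficiently large constant depending only on $\rho$. Put $\zeta=e^{i\pi/m}$. Replace each vertex $u$ by a *unit* consisting of:

- a ring of $2m$ atoms at $u+\rho\zeta^j$, for $j\in\mathbb Z_{2m}$;
- an anchor atom at $a_u=u+\xi\rho e^{i\theta_u}$, with $\theta_u\in[0,\pi/m]$ chosen in Section 6.4.

Using an excited anchor in place of a local detuning is an idea of Lanthaler et al. [11].

Let $U_t=|\rho-\rho\zeta^t|^{-6}$, and set

$$\delta=\frac12\sum_{t=1}^{2m-1}U_t .$$

From $2y/\pi\le\sin y\le y$ on $[0,\pi/2]$, we get $U_1=\Theta(m^6)$ and $U_t\le U_1(\pi/2t)^6$ for $t\le m$. It follows that $U_1\le\delta\le2U_1$.

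We will also use $\sum_{z\ne0}|z|^{-6}<8$, where $z$ runs over the lattice. Indeed, the first hexagonal shell contributes 6, and shell $t$ has $6t$ sites at distance at least $\sqrt3\,t/2$.

### 6.2 Low-energy configurations

Call a unit *regular* if its anchor is excited and its ring alternates between excited and unexcited atoms. Call a configuration regular if all its units are.

**Lemma 5.** Every irregular configuration lies at least $U_1/4$ above some regular configuration.

*Proof.* First consider an isolated ring. Put $\sigma_j=(-1)^j(2n_j-1)$, and let $D_t$ count the indices $j$ with $\sigma_j\ne\sigma_{j+t}$. Our choice of $\delta$ cancels the terms linear in $\sigma$. Relative to either alternating state, the energy is therefore

$$\frac14\sum_{t=1}^{2m-1}(-1)^{t+1}U_tD_t .$$

We have $D_t=D_{2m-t}\le tD_1$. Among the positive terms, keep only $t=1$ and $t=2m-1$. The energy is then at least

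$$\frac{D_1}{2}\Big(U_1-\sum_{t\le m,\ t\text{ even}}tU_t\Big)\ge\frac{D_1U_1}{4},$$

because $(\pi/2)^6\sum_{t\text{ even}}t^{-5}<0.49$. A non-alternating ring has $D_1\ge2$, so it costs at least $U_1/2$. An unexcited anchor costs $\delta\ge U_1$.

Now include the other interactions. An anchor is at least $(1-\xi)\rho$ from the atoms of its ring. Atoms of different units $u,v$ are at least $(1-\xi)|u-v|$ apart. So all remaining interactions involving a given unit sum to $O(m^2)$. Making an irregular unit regular lowers the energy by at least $U_1/2-O(m^2)\ge U_1/4$. Repeat this until every unit is regular. ∎

In a regular configuration, ring $u$ has occupations $(1+s_u(-1)^j)/2$ with $s_u=\pm1$. The energy is exactly

$$E(s)=\text{const}+\sum_{\{u,v\}}J(u-v)s_us_v+\sum_uh_us_u, \tag{4}$$

where

$$J(z)=\frac14\sum_{j,j'}\frac{(-1)^{j+j'}}{|z+\rho\zeta^j-\rho\zeta^{j'}|^6},\qquad 
\varphi(z)=\frac12\sum_j\frac{(-1)^j}{|z-\rho\zeta^j|^6},$$

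$$h_u=\sum_v\varphi(a_v-u)+\frac12\sum_{v\ne u}\sum_j\varphi(v+\rho\zeta^j-u).$$

### 6.3 Couplings between rings

For $|y|<1$ we have

$$|1-y|^{-6}=\sum_{\alpha,\beta\ge0}c_\alpha c_\beta\,y^\alpha\bar y^\beta,\qquad c_\alpha=\binom{\alpha+2}{2}. \tag{5}$$

The coefficients of total degree $d$ sum to $\binom{d+5}{5}$. For $0\le y\le\xi$ and $d_0\ge1$,

$$\sum_{d\ge d_0}(d+6)\binom{d+5}{5}y^d=O(d_0^6\,y^{d_0}). \tag{6}$$

Finally, $\sum_j(-1)^j\zeta^{jt}$ equals $2m$ if $t\equiv m\pmod{2m}$, and is zero otherwise.

**Lemma 6.** The coupling $J(z)$ has the same value $J$ on all six nearest-neighbor vectors, and

$$\xi^{2m}\le J=O(m^8\xi^{2m}),\qquad |J(z)|\le J\,|z|^{-6-2m}\quad\text{for }|z|\ge1 .$$

*Proof.* Since $m$ is even, the shift $j\mapsto j+m$ preserves $(-1)^j$ and changes the sign of $\zeta^j$. The denominator of $J(z)$ can thus be written as $|z|^6|1-y|^6$, with $y=\rho(\zeta^j+\zeta^{j'})/z$.

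Apply (5) and the binomial theorem, writing $\alpha=\alpha_1+\alpha_2$ and $\beta=\beta_1+\beta_2$. Summing over $j$ and $j'$ gives

$$J(z)=\frac{m^2}{|z|^6}\sum c_\alpha c_\beta\binom{\alpha}{\alpha_1}\binom{\beta}{\beta_1}\Big(\frac{\rho}{|z|}\Big)^{\alpha+\beta}\cos\big((\alpha-\beta)\arg z\big),$$

where the sum is restricted to $\alpha_1-\beta_1\equiv\alpha_2-\beta_2\equiv m\pmod{2m}$.

Every surviving term has $\alpha+\beta\ge2m$ and $2m\mid\alpha-\beta$. When $\arg z$ is a multiple of $\pi/3$, every cosine therefore equals 1. All coefficients are positive, so both the equality on nearest neighbors and the decay bound follow.

The term with $\alpha_1=\alpha_2=m$ and $\beta=0$ is at least $\xi^{2m}$, because $c_{2m}\binom{2m}{m}\ge4^m$. For the upper bound, the binomial coefficients sum to at most $2^{\alpha+\beta}$, and (6) applies. ∎

The rings therefore interact with an effective exponent of at least $6+2m$ in place of 6. Put $\gamma=2J/W$. By (3), the couplings between all non-adjacent vertices have total absolute value at most

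$$4NJ\,3^{-m}\le\gamma/8. \tag{7}$$

### 6.4 Programming the weights

We want the fields in (4) to equal

$$h_u^*=J\deg(u)-\gamma w_u/2 .$$

These targets satisfy $|h^*_u|\le6J$.

**Lemma 7.** There are anchor angles for which $h_u=h_u^*$ for every $u$. They can be approximated by an iteration that halves the error at each step.

*Proof.* For $|z|\neq\rho$, put $R=\max(|z|,\rho)$ and $y=\min(|z|,\rho)/R$. By (5),

$$\varphi(z)=\frac{m}{R^6}\sum_{\alpha-\beta\equiv m\ (\mathrm{mod}\ 2m)}c_\alpha c_\beta\,y^{\alpha+\beta}\cos\big((\alpha-\beta)\arg z\big).$$

For the anchor of $u$ itself, $y=\xi$. The terms with $|\alpha-\beta|=m$ sum to $F\cos(m\theta_u)$, where $F\ge\xi^m$ does not depend on $u$ or on the angles. The other terms have degree at least $3m$. By (6), their sum and its derivative in $\theta_u$ are $O(m^7\xi^{3m})$.

For an atom of another unit $v$, we have $|z|\ge(1-\rho)|u-v|$ and $y\le y_1:=\rho/(1-\rho)<\xi$. Differentiating a term of degree $d$ costs a factor of at most $(d+6)/|z|$. So $\varphi$ and its gradient are $O(m^7y_1^m|u-v|^{-6})$ at that atom.

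Let $\lambda=\max(\xi^2,y_1)$, so that $\lambda<\xi$. Summing over all atoms gives

$$h_u=F\cos(m\theta_u)+g_u(\theta),\qquad |g_u|+\sum_v\Big|\frac{\partial g_u}{\partial\theta_v}\Big|=O(m^8\lambda^m),$$

uniformly in $N$ and $\theta$. Lemma 6 also gives $|h_u^*|=O(m^8\lambda^m)$. Consider the map

$$T(\theta)_u=\frac1m\arccos\frac{h_u^*-g_u(\theta)}{F}.$$

Since $m^8(\lambda/\xi)^m\to0$, for $m\ge m_0$ the argument of the arccosine lies in $[-1/2,1/2]$. For the same reason, $T$ has Lipschitz constant at most $1/2$ in the maximum norm. It maps $[0,\pi/m]^N$ into itself, so it has a fixed point. At this point $h_u=h_u^*$ for every $u$. ∎

### 6.5 The resulting energy

Put $x_u=(1+s_u)/2$. Equations (4) and (7) and Lemma 7 give

$$E=\text{const}+\gamma\Big(-\sum_uw_ux_u+2W\sum_{\text{edges }uv}x_ux_v\Big)+\text{error},\qquad|\text{error}|\le\gamma/8 .$$

The expression in parentheses is an integer. Removing an endpoint of a violated edge lowers it, so its minimizers are exactly the maximum-weight independent sets.

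Changing each position and the detuning by a small amount $\varepsilon$ changes any energy by $O(Nm^8\varepsilon)$. We round them finely enough that this is at most $\gamma/8$. Every non-optimal regular configuration is then at least $\gamma/2$ above the ground energy. By Lemma 5, so is every irregular configuration, because $U_1$ is much larger than $\gamma$.

The register has $N(2m+1)$ atoms, and $m=\log_3(NW)+O(1)$. By the choice of $\xi$,

$$\frac{\gamma}{\delta}=\Omega\Big(\frac{\xi^{2m}}{Wm^6}\Big)=\Omega\big(W^{-1}(NW)^{-\eta}\big).$$

The required accuracy is therefore inverse polynomial, and $O(\log(NW))$ steps of the iteration in Lemma 7 reach it. This proves Proposition 4. ∎

## 7 Results

### 7.1 Register size

**Theorem 8.** Fix $\eta>0$. Given a docking instance, a randomized polynomial-time algorithm produces the following, with probability at least $1-2^{-b}$.

**(a)** A lattice graph with $N=O((k^2+r)b^2)$ vertices and integer weights at most $W=O(kw_{\max})$. Each of its maximum-weight independent sets decodes to a maximum-weight clique.

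**(b)** A planar register with $O((k^2+r)b^3)$ atoms and a global detuning $\delta$. Under the full Hamiltonian (2) at $\Omega=0$, every configuration less than $\tfrac12c_\eta\delta W^{-1}(NW)^{-\eta}$ above the ground energy decodes to a maximum-weight clique.

A deterministic algorithm achieves the same with $b^{O(1)}$ in place of $b^2$ and $b^3$.

*Proof.* The board of Lemma 2 always has the all-blank filling, so Lemma 3 gives (a). Proposition 4 gives (b), since $\log(NW)=O(b)$. With the deterministic placement of Lemma 1, the count in Lemma 2 becomes $(k^2+r)b^{O(1)}$. ∎

Two variants of the model need only small changes to the board.

- **Individual contact weights**, as allowed in [3]. Give each slot a private bin containing all $r$ records. Append the contact weight to each record, and score its binary digits by powers of two. This is deterministic and takes $O(k^2b^2+krb)$ cells.
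- **Flexible ligands.** The model of [4] accepts a pair of contacts if (1) holds in any of $c$ conformers. Each pair test then checks $c$ intervals. A comparison with a constant takes one row of $O(b)$ cells, so this adds $O(k^2cb)$ cells.

### 7.2 Comparison with graph-based layouts

The gain is not an artifact of a loose bound on earlier layouts. Let $s(G)$ be the least number of vertices whose removal from an $n$-vertex graph $G$ leaves components of size at most $2n/3$. Liu et al. [7] prove that each of their chain-and-gadget layouts of $G$ has at least $s(G)^2/32$ atoms.

Let $G$ be the complement of a binding interaction graph in the one-to-one convention. Arrange its vertices in an $\ell\times r$ array. Any two vertices in the same row or column are adjacent.

Suppose $s(G)<n/6$. The remaining components can be grouped into sets $X$ and $Y$, each of size at least $n/6$. These sets occupy disjoint rows and disjoint columns. Every entry in a row of one set and a column of the other must have been removed. By the arithmetic–geometric mean inequality, there are at least $2\sqrt{|X||Y|}\ge n/3$ such entries, a contradiction.

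Thus these layouts need $\Omega(\ell^2r^2)$ atoms for every such graph, whereas Theorem 8(a) uses $O((\ell^2+r)b^2)$.

### 7.3 Lower bounds

We first show that rigid geometry alone can express satisfiability.

**Lemma 9.** From a 3-CNF formula with $\nu$ variables and $\nu$ clauses, one can build in polynomial time a docking instance with

$$\ell=2\nu+1,\qquad r=5\nu+1,\qquad \mu=1,\qquad b=O(\log\nu).$$

Its optimum equals $\ell$ exactly when the formula is satisfiable. The ligand and $\tau$ depend only on $\nu$.

*Proof.* Put $\tau=5000\nu^2$ and $\Lambda=100\tau^2$. The ligand has a root at the origin, a point $\Lambda(j,0,0)$ for each clause $j$, and a point $\Lambda(i,10\nu,0)$ for each variable $i$. Let $u_{ij}$ be the unit vector from clause point $j$ to variable point $i$.

The receptor has a root at the origin. Near each other ligand point it has a cluster, with the following displacements from that point:

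- for variable $i$, one point displaced by $10\sigma e_y$ for each value $\sigma=\pm1$;
- for clause $j$, one point displaced by $\sigma\tau u_{ij}$, rounded to integers, for each of its three literals "$x_i=\sigma$".

Within each cluster, add distinct offsets from $\{0,2\tau,4\tau\}$ along $e_z$. All displacements have length at most $6\tau$. Distinct receptor points are more than $\tau$ apart, so $\mu=1$. A final translation makes all coordinates nonnegative.

The two roots form one family and all other points form another. A contact has weight 1 within a family and weight 0 otherwise.

A clique of weight $\ell$ must match every ligand point, and must match root to root. The distances from the ligand root to the other ligand points differ pairwise by at least $\Lambda/(7\nu)>7\tau$. Hence each ligand point must be matched inside its own cluster. Such a choice is an assignment of the variables together with one literal from each clause.

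For vectors $D\ne0$ and $v$,

$$0\le\|D+v\|-\|D\|-\frac{v\cdot D}{\|D\|}\le\frac{\|v\|^2}{2\|D\|}.$$

Here $\|D\|\ge\Lambda$ and $\|v\|\le12\tau$. So the change in any pair distance equals the projection of the unrounded relative displacement onto the pair's direction, up to an error smaller than 3. The offsets along $e_z$ have zero projection.

For two variables, or a variable and the root, the projection has absolute value at most 10. For two clauses, or a clause and the root, it is at most $\tau/5$, because $|u_{ij}\cdot e_x|\le1/10$. These pairs are always compatible.

For variable $i'$ with value $\sigma'$ and the literal "$x_i=\sigma$" of clause $j$, the projection is

$$10\sigma'\,e_y\cdot u_{i'j}-\sigma\tau\,u_{ij}\cdot u_{i'j}. \tag{8}$$

If $i'\ne i$, the angle between the two unit vectors is acute, and its sine is at least $10\nu/(101\nu^2)\ge1/(11\nu)$. The absolute value of (8) is then at most

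$$10+\tau\Big(1-\frac1{242\nu^2}\Big)\le\tau-10 .$$

If $i'=i$, we use $e_y\cdot u_{ij}>0.9$. The absolute value of (8) is at most $\tau-9$ when $\sigma'=\sigma$, and at least $\tau+9$ otherwise.

The chosen contacts therefore form a clique exactly when every chosen literal is true. ∎

**Theorem 10.** The following hold for deterministic exact embeddings, even when $\mu=1$.

**(a)** Under the Exponential Time Hypothesis, no embedding into unit-disk MWIS uses $o(\ell^2)$ vertices on all instances with $r\le3\ell$ and $b=O(\log\ell)$.

**(b)** Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, there is no $\epsilon>0$ and no embedding that uses $(\ell b)^{O(1)}r^{1-\epsilon}$ atoms, each specified by $b^{O(1)}$ bits. This applies both to unit-disk graphs and to registers governed by (2).

*Proof.* (a) By the sparsification lemma [12] and padding, the hypothesis excludes a $2^{o(\nu)}$-time algorithm for the formulas of Lemma 9.

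MWIS on an $N$-vertex unit-disk graph can be solved in time $2^{O(\sqrt N)}$ times a polynomial in the input length [13]. That algorithm enumerates the choices on a geometric separator, so weights do not affect the bound. An embedding with $N=o(\ell^2)$, followed by this algorithm and the decoder, would decide satisfiability in time $2^{o(\nu)}$.

(b) We use the complementary witness lemma of Dell and van Melkebeek [14]. Let $t(\nu)$ be polynomially bounded. Suppose a polynomial-time player can decide whether any of $t(\nu)$ formulas of length at most $\nu$ is satisfiable, while sending only $O(t\log t)$ bits to a computationally unbounded helper who does not see the input. The lemma states that satisfiability is then in $\mathrm{coNP/poly}$.

Take $t=\nu^c$ formulas, pad each to $\nu$ variables and $\nu$ clauses, and apply Lemma 9. All the instances have the same ligand. Form one receptor by translating the $t$ receptors by distinct multiples of $100\nu\Lambda e_x$.

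In a clique of weight $\ell$, the root contact selects one of these receptors, and (1) forces all other contacts into the same one. So the optimum is $\ell$ exactly when some formula is satisfiable.

The combined instance has $r=t(5\nu+1)$ and $b=O(c\log\nu)$. The assumed embedding has a description of $O(\nu^{C}t^{1-\epsilon})$ bits, with $C$ independent of $c$. For $c>C/\epsilon$, this is $O(t)$. The player sends this description, receives an optimum from the helper, and decodes it. The lemma then gives $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. ∎

## 8 Discussion

The clique formulation goes back to Kuhl et al. [1], and its weighted form to Banchi et al. [2]. Work on other quantum platforms has reduced the qubit count by a constant factor, using a variational relaxation [15]. On neutral atoms, the general constructions [5–7, 16] represent every vertex of the input graph. Theorem 8 avoids their quadratic lower bound because it never lays out that graph.

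Several ingredients have precedents. Logic circuits in blockade graphs appear in [5, 17, 18], and Lemma 3 is a variant of those constructions. Lucas [19] used problem structure to shrink lattice embeddings. Friedl et al. [20] use binary indices and switching networks for matching problems, without a geometric layout. Hardness results for point matching under distortion appear in [21]. The new elements of Sections 5 and 7 are the docking layout of size nearly $\ell^2+r$ and the matching lower bounds.

For the full interaction, Pichler et al. [22] proved NP-hardness with local detunings and polynomial overhead. Lanthaler et al. [11] introduced anchors and demonstrated them experimentally. Two-state diagonal selectors occur in a hardness proof for Coulomb crystals [23], and the cancellation of low multipoles by a regular polygon is classical. Proposition 4 uses this cancellation to obtain logarithmic overhead with a global detuning. We know of no earlier guarantee of this kind.

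The results have limits.

- The bounds are asymptotic. The constants in Lemma 3 and Proposition 4 are not optimized, and we claim no saving at the instance sizes of [4].
- The energy separation in Theorem 8(b) is inverse polynomial and refers to $\Omega=0$. We prove no bound on the annealing time.
- Theorem 10(a) concerns the unit-disk model only. The hard instances are worst-case point sets and need not resemble molecules.

## 9 Conclusions

When each ligand point makes boundedly many contacts and the precision is logarithmic, docking embeds exactly into $\ell^2+r$ atoms up to polylogarithmic factors, in place of order $\ell^2r^2$. In the unit-disk model, both terms are optimal up to subpolynomial factors under standard assumptions. The upper bound also holds for a globally driven register with all van der Waals interactions included. The next questions are how far the constants can be reduced and how these registers behave under adiabatic evolution.
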